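# A short proof of Feireisl's theorem on the abstract Euler system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl proved that an Euler-type system with solution-dependent coefficients and pointwise prescribed kinetic energy has infinitely many weak solutions whenever its set of subsolutions is nonempty and bounded. We give a short, self-contained proof. Explicit waves with an asymmetric profile reduce the energy defect by the factor $1-\frac1{2N}$, and a solution is obtained by summing a geometrically convergent series. We quote no oscillatory lemma and use neither convex hulls nor Baire category. The boundedness hypothesis turns out to be unnecessary.

## 1. The theorem

Let $N\ge2$, $\Omega=(\mathbb R/2\mathbb Z)^N$ and $D=(0,T)\times\Omega$, and let $Q\subset D$ be open with $|Q|=|D|$. Let $\mathcal S_0$ be the space of trace-free symmetric $N\times N$ matrices, and write $m\odot m=m\otimes m-\frac1N|m|^2I$. Set
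$$Y=C_{\rm weak}([0,T];L^2(\Omega;\mathbb R^N))\cap L^\infty(D;\mathbb R^N).$$
We write $v_n\rightsquigarrow v$ if $v_n\to v$ in $C_{\rm weak}([0,T];L^2)$ and weakly-$*$ in $L^\infty$. An operator $b$ from $Y$ to the space $C_b(Q)$ of bounded continuous fields is called

- *continuous* if $v_n\rightsquigarrow v$ implies $b[v_n]\to b[v]$ uniformly on $Q$;
- *causal* if $v=v'$ for $t\le\tau$ implies $b[v]=b[v']$ on $Q\cap\{t\le\tau\}$.

We are given operators $h,r,e,\mathbb H$ whose values are fields in $\mathbb R^N$, $(0,\infty)$, $[0,\infty)$ and $\mathcal S_0$, respectively. The problem is to find $u\in Y$ such that
$$\partial_tu+\operatorname{div}\Big(\frac{(u+h[u])\odot(u+h[u])}{r[u]}+\mathbb H[u]\Big)=0,\qquad \operatorname{div}u=0\quad\text{in }\mathcal D'(D),\tag{1}$$
$$\frac12\,\frac{|u+h[u]|^2}{r[u]}=e[u]\quad\text{a.e. in }D,\tag{2}$$
$$u(0)=u_0,\qquad u(T)=u_T.\tag{3}$$

A *subsolution* is a field $v\in Y$ that satisfies (3) and has a flux $F\in L^\infty(D;\mathcal S_0)$ with the following properties. Both $v$ and $F$ are continuous on $Q$, they solve
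$$\partial_tv+\operatorname{div}F=0,\qquad\operatorname{div}v=0\quad\text{in }\mathcal D'(D),\tag{4}$$
and the *stress*
$$R[v,F]=\frac2Ne[v]\,I+F-\mathbb H[v]-\frac{(v+h[v])\otimes(v+h[v])}{r[v]}\tag{5}$$
satisfies
$$\inf_{Q\cap\{t>\tau\}}\lambda_{\min}\big(R[v,F]\big)>0\qquad\text{for every }\tau\in(0,T).\tag{6}$$
The set of subsolutions is exactly the set $X_0$ of [8], because
$$\frac N2\lambda_{\max}\Big(\frac{(v+h[v])\otimes(v+h[v])}{r[v]}-F+\mathbb H[v]\Big)-e[v]=-\frac N2\lambda_{\min}\big(R[v,F]\big).$$
Finally, put $\|v\|_*=\sup_{0\le t\le T}\|v(t)\|_{H^{-1}(\Omega)}$.

**Theorem.** *Let $h,r,1/r,e,\mathbb H$ be continuous and causal. For every $v\in X_0$ and $\varepsilon>0$ there is a solution $u$ of (1)–(3) with $0<\|u-v\|_*\le\varepsilon$. In particular, if $X_0\neq\emptyset$, then (1)–(3) has infinitely many solutions.*

This contains Feireisl's main theorem [8, Theorem 2.1]. That theorem assumes in addition that $N\in\{2,3\}$, that $X_0$ is bounded in $L^\infty$, and that $h,r,e,\mathbb H$ map bounded sets to bounded sets. The case of unbounded $1/r$ is treated in Section 4.

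## 2. Earlier proofs and what is new

**The known proof** has three layers.

1. De Lellis and Székelyhidi [4, 5] prove an oscillatory lemma for constant states; see also Chiodaroli [2] and the exposition [11]. They identify the convex hull of the Euler states, find a segment in it by Carathéodory's theorem, and localize a wave along that segment.
2. Donatelli, Feireisl and Marcati [7, Lemma 3.1] extend the lemma to variable coefficients by rescaling, approximation on cubes and a Whitney decomposition. The energy gained is *quadratic* in the defect, with a constant depending on an upper bound for $e$.
3. Feireisl [8] takes the weak closure of $X_0$, extends the constraint to it by convexity, and applies Baire's theorem to a sequence of lower semicontinuous functionals. The oscillatory lemma shows that their common points of continuity are solutions.

The later variant [3] also combines an oscillatory lemma with Baire's theorem. The general framework [1] requires a comparison of convex and $\Lambda$-convex hulls.

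**The simplest related argument** we know is due to Demmel and Wiedemann [6, Lemmas 4 and 5], for the incompressible Euler equations. They add a cosine wave along the top eigenvector of the stress. The gain is *linear* in the defect, so their iteration converges geometrically. However, their flux perturbation is not pointwise trace-free. As they point out, they can use it because they control only the total energy. It does not give the pointwise constraint (2).

**What is new** is a linear gain with a purely dimensional constant under this pointwise constraint (Lemma 2). With a trace-free flux, the admissible amplitudes form an interval that can be very asymmetric about zero. A profile that spends most of its period at the two endpoints still gives a linear gain. This one computation replaces the convex geometry of layer 1. Its conclusions are open conditions, so they apply to variable coefficients directly and reduce layer 2 to a covering by balls. Layer 3 becomes a geometric series. The proof also removes the additional hypotheses listed after the theorem.

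**Borrowed ideas.** The top eigenvector and the geometric iteration are used as in [6]; iterations of this kind go back to Nash [10]. Identity (11) appears in [5, §3], where it serves to identify extreme points. The potential in Lemma 1 is that of [5, Proposition 4] in vector notation. Two-valued profiles are the simple laminates familiar from [9]. We use no result from these papers without proof.

## 3. Proof of the theorem

Integrals are over $Q$ unless indicated otherwise. For a subsolution, taking the trace in (5) gives
$$0<\operatorname{tr}R[v,F]=2e[v]-\frac{|v+h[v]|^2}{r[v]}\quad\text{on }Q.\tag{7}$$
Its *defect* is $E(v)=\int\operatorname{tr}R[v,F]\in(0,\infty)$. We use two standard facts.

**(A)** *If $v_n\in Y$ is bounded in $L^\infty$ and Cauchy for $\|\cdot\|_*$, then it has a $\|\cdot\|_*$-limit $u\in Y$, and $v_n\rightsquigarrow u$.*

Indeed, by weak continuity the $L^\infty$ bound holds at every time, so it passes to the $H^{-1}$-limit $u(t)$. Then $\int_\Omega v_n(t)\cdot\phi\to\int_\Omega u(t)\cdot\phi$ uniformly in $t$, first for smooth $\phi$ and then, by density, for all $\phi\in L^1(\Omega)$. This gives both convergences.

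**(B)** (Riemann–Lebesgue.) *If $g$ is continuous and $1$-periodic with mean $\langle g\rangle$, $\theta$ is a nonzero linear function on $\mathbb R^{1+N}$, and $\phi\in C_c(\mathbb R^{1+N})$, then $\int_{\mathbb R^{1+N}}\phi\,g(n\theta)\to\langle g\rangle\int_{\mathbb R^{1+N}}\phi$.*

All balls below are open space-time balls of radius less than $1$, identified with balls in $\mathbb R^{1+N}$.

### 3.1. Localized waves

A *wave* consists of orthonormal vectors $a,\xi\in\mathbb R^N$, a speed $c\in\mathbb R$, and a smooth $1$-periodic function $f$ with $\langle f\rangle=0$. We put
$$A=c\,(a\otimes\xi+\xi\otimes a)\in\mathcal S_0,\qquad\theta=\xi\cdot x-ct.$$
The range $f(\mathbb R)$ is a compact interval containing $0$.

**Lemma 1.** *Given a wave, a ball $B\subset Q$ and $\chi\in C_c^\infty(B)$, there are smooth solutions $(w_n,G_n)$ of (4), with values in $\mathbb R^N\times\mathcal S_0$ and support in $\operatorname{supp}\chi$, such that*
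$$(w_n,G_n)=\chi f(n\theta)\,(a,A)+O(1/n)\ \text{ uniformly},\qquad\|w_n\|_*=O(1/n).\tag{8}$$

*Proof.* Since $\langle f\rangle=0$, there is a periodic $g$ with $g'''=f$. Set
$$\varphi=n^{-3}\chi\,g(n\theta),\qquad\psi=(\xi\cdot\nabla\varphi)\,a-(a\cdot\nabla\varphi)\,\xi,$$
$$w_n=\Delta\psi,\qquad G_n=-\partial_t(\nabla\psi+\nabla\psi^{T}).$$
We have $\operatorname{div}\psi=0$. Hence $\operatorname{div}w_n=0$, $\operatorname{tr}G_n=0$ and $\operatorname{div}G_n=-\partial_tw_n$.

In a third derivative of $\varphi$, every term in which $\chi$ is differentiated is $O(1/n)$. Since $\nabla\theta=\xi\perp a$ and $\partial_t\theta=-c$, the remaining terms give the first formula in (8). The second follows from $\|w_n(t)\|_{H^{-1}}\le\|\nabla\psi(t)\|_{L^2}=O(1/n)$. ∎

### 3.2. Choosing the wave

Fix a subsolution $v$ with flux $F$, and abbreviate $m=v+h[v]$, $r=r[v]$, $R=R[v,F]$. If we add $(w,G)$ to $(v,F)$ and keep the coefficients unchanged, the stress at $q\in Q$ becomes
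$$S_q(w,G)=R(q)+G-\frac{m(q)\otimes w+w\otimes m(q)+w\otimes w}{r(q)}.\tag{9}$$
This is a continuous function of $(q,w,G)$.

**Lemma 2.** *For every $p\in Q$ there are a wave and a ball $B\subset Q$ centred at $p$ such that, for all $q\in B$,*
$$S_q(sa,sA)\text{ is positive definite for all }s\in f(\mathbb R),\qquad\frac{\langle f^2\rangle}{r(q)}>\frac{\operatorname{tr}R(q)}{2N}.\tag{10}$$

*Proof.* By continuity and the compactness of $f(\mathbb R)$, it suffices to obtain (10) at $q=p$. Evaluate $m,r,R$ at $p$.

Let $a$ be a unit eigenvector of $R$ for its largest eigenvalue $\lambda\ge\frac1N\operatorname{tr}R$. Write $m=\alpha a+\beta\xi$ with a unit vector $\xi\perp a$, and take $c=\beta/r$. The mixed terms in (9) cancel:
$$S_p(sa,sA)=R-\frac{s^2+2\alpha s}{r}\,a\otimes a.\tag{11}$$
Put $\mu=\frac34\lambda r$, and let $s_-<0<s_+$ be the roots of $s^2+2\alpha s=\mu$. For $s\in[s_-,s_+]$, the matrix (11) is at least $R-\frac34\lambda\,a\otimes a\ge\frac14R>0$.

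Let $f_0$ be a $1$-periodic step function taking the two values $s_\pm$, in the proportions that make $\langle f_0\rangle=0$. Averaging the identity $f_0^2+2\alpha f_0=\mu$ gives
$$\langle f_0^2\rangle=\mu .$$
A sufficiently fine mollification $f$ of $f_0$ has mean zero, takes values in $[s_-,s_+]$, and satisfies $\langle f^2\rangle>\frac12\lambda r\ge\frac{r}{2N}\operatorname{tr}R$. ∎

The asymmetry of the profile matters. If $\alpha\ne0$, a cosine with values in $[s_-,s_+]$ has amplitude at most $\mu/(2|\alpha|)$, so its mean square is only of order $\mu^2$ as $\mu\to0$.

### 3.3. Reducing the defect

For $v,v'\in Y$, put
$$d(v,v')=\|v-v'\|_*+\sum_{b\in\{h,r,e\}}\sup_Q\big|b[v]-b[v']\big|.$$

**Proposition 3.** *For every $v\in X_0$ and $\eta>0$ there is $v'\in X_0$ with*
$$d(v,v')\le\eta,\qquad E(v')\le\Big(1-\frac1{2N}\Big)E(v),\qquad\int\frac{|v'-v|^2}{r[v]}\le2E(v).$$

*Proof.* We keep the notation of §3.2.

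*Step 1: the perturbation.* Cover $Q$ by countably many balls $B_j$ from Lemma 2, and index their waves by $j$. The open sets $V_j=B_j\setminus\bigcup_{i<j}\overline{B_i}$ are disjoint and cover $Q$ up to a null set. By (10),
$$\sum_j\int_{V_j}\frac{\langle f_j^2\rangle}{r}>\frac{E(v)}{2N}.$$
By monotone convergence, there are finitely many cutoffs $\chi_j\in C_c^\infty(V_j;[0,1])$ such that
$$L:=\sum_j\int\chi_j^2\,\frac{\langle f_j^2\rangle}{r}>\frac{E(v)}{2N}.\tag{12}$$
Let $(w_n,G_n)$ be the sum of the corresponding fields from Lemma 1. It is supported in the compact set $K=\bigcup_j\operatorname{supp}\chi_j\subset Q$. Put
$$v_n=v+w_n,\qquad F_n=F+G_n.$$
These fields are uniformly bounded, are continuous on $Q$, and satisfy (3) and (4). By (8) and (A), $v_n\rightsquigarrow v$ and $d(v,v_n)\to0$. The operators $h,1/r,e,\mathbb H$ evaluated at $v_n$ converge in $C_b(Q)$, so
$$R[v_n,F_n]-S(w_n,G_n)\to0\quad\text{uniformly on }Q.\tag{13}$$
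Here $S(w_n,G_n)$ denotes the field $q\mapsto S_q(w_n(q),G_n(q))$.

*Step 2: $v_n\in X_0$ for large $n$.* On $\operatorname{supp}\chi_j$, the pair $(w_n,G_n)$ is within $O(1/n)$ of $s(a_j,A_j)$, where $s=\chi_jf_j(n\theta_j)\in f_j(\mathbb R)$. By (10) and compactness, there is $\delta>0$ such that $S(w_n,G_n)\ge\delta I$ on $K$ for all large $n$. Outside $K$ we have $S(w_n,G_n)=R$.

Choose $\tau>0$ with $K\subset\{t>\tau\}$. By these two observations, (6) and (13), the stress $R[v_n,F_n]$ is uniformly positive definite on $Q\cap\{t>\tau\}$ for large $n$. On $Q\cap\{t\le\tau\}$ it equals $R$, by causality. Hence $(v_n,F_n)$ satisfies (6).

*Step 3: the defect.* By (8) and (B),
$$\int\frac{m\cdot w_n}{r}\to0,\qquad\int\frac{|w_n|^2}{r}\to L.$$
Taking traces in (9) and (13), we obtain
$$E(v_n)=E(v)-\int\frac{2m\cdot w_n+|w_n|^2}{r}+o(1)\longrightarrow E(v)-L.$$
Since $E(v_n)>0$ for large $n$, we have $L\le E(v)$. Together with (12), this shows that $v'=v_n$ has the required properties for large $n$. ∎

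### 3.4. Iteration

Start from $v_0=v$, and obtain $v_{k+1}$ from $v_k$ by Proposition 3 with $\eta=2^{-k-1}\varepsilon$. Denote the corresponding fluxes, stresses and coefficients by $F_k,R_k,h_k,r_k,e_k,\mathbb H_k$.

Since $\sum_k d(v_k,v_{k+1})\le\varepsilon$, the functions $|h_k|,r_k,e_k$ have a common bound $M$. By (7),
$$|v_k|\le|h_k|+\sqrt{2r_ke_k}\le3M\quad\text{on }Q.$$
By (A), $v_k\rightsquigarrow u$ for some $u\in Y$ that satisfies (3) and $\|u-v\|_*\le\varepsilon$. The coefficients therefore converge uniformly to those of $u$.

With $\kappa=1-\frac1{2N}$, Proposition 3 gives
$$\int\operatorname{tr}R_k\le\kappa^kE(v),\qquad\|v_{k+1}-v_k\|_{L^2(D)}^2\le2M\kappa^kE(v).$$
Since $R_k$ is positive definite, the first bound implies $R_k\to0$ a.e. The second implies $v_k\to u$ in $L^2(D)$ and a.e. Letting $k\to\infty$ in (7) gives (2).

By (5),
$$F_k=\frac{(v_k+h_k)\otimes(v_k+h_k)}{r_k}-\frac2Ne_kI+\mathbb H_k+R_k.$$
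The first and last terms have norm at most $2M$ by (7), so the $F_k$ are uniformly bounded. By (2), they converge a.e. to
$$\frac{(u+h[u])\odot(u+h[u])}{r[u]}+\mathbb H[u].$$
Dominated convergence in (4) gives (1).

Finally, $u\ne v$, because $u$ satisfies (2) while $v$ satisfies the strict inequality (7). Thus $0<\|u-v\|_*\le\varepsilon$. Since $\varepsilon$ is arbitrary, there are infinitely many solutions. ∎

## 4. Unbounded $1/r$

The hypothesis in [8] is that $1/r[v_n]\to1/r[v]$ in $C_b(Q)$, as assumed above. In the application to quantum fluids in [8, §5.2], however, $r$ may tend to zero at the boundary of $Q$. Our proof covers this case too.

**Complement.** *The theorem remains true if the hypothesis on $1/r$ is replaced by the following: whenever $v_n\rightsquigarrow v$,*
$$\frac{r[v]}{r[v_n]}\to1\quad\text{and}\quad\frac{h[v_n]-h[v]}{\sqrt{r[v]}}\to0\qquad\text{uniformly on }Q.\tag{14}$$

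Condition (14) is automatic when $h$ and $r$ do not depend on $v$, as in that application.

*Proof.* The hypothesis on $1/r$ was used only to obtain (13). Put $y_n=(v_n+h[v])/\sqrt{r[v]}$. The first paragraph of Step 2, which does not use (13), shows that $S(w_n,G_n)>0$ for large $n$. Taking the trace gives $|y_n|^2\le2e[v]$. By (14),
$$\frac{v_n+h[v_n]}{\sqrt{r[v_n]}}=\sqrt{\frac{r[v]}{r[v_n]}}\,\Big(y_n+\frac{h[v_n]-h[v]}{\sqrt{r[v]}}\Big)=y_n+o(1)$$
uniformly on $Q$. Together with the continuity of $e$ and $\mathbb H$, this gives (13). ∎

If $1/r$ is allowed to be unbounded and one asks only that $1/r[v_n]-1/r[v]\to0$ uniformly, the statement becomes false. To see this, fix a unit vector $a$ and take $Q=D$, $u_0=u_T=0$, $e=1$, $\mathbb H=0$ and
$$r=T-t,\qquad h[v](t)=\min\Big\{1,\int_0^t\|v(s)\|_{H^{-1}}\,ds\Big\}\,a.$$
The operator $h$ is bounded and causal. It is continuous because $L^2(\Omega)$ embeds compactly in $H^{-1}(\Omega)$. The set $X_0$ contains $0$ and is bounded by (7).

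A solution would satisfy $|u+h[u]|^2=2(T-t)$ a.e. Since $u(t)\rightharpoonup0$ as $t\to T$, this forces $h[u](t)\to0$. Then $u\equiv0$ and $h[u]\equiv0$, which contradicts (2).
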